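\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\parindent 0pc
\parskip 6pt

\title[The threshold $p=3/2$ in half-spaces]{Monotonicity of positive solutions to quasilinear elliptic equations in half-spaces: the threshold $p=3/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the half-space conjectures of Berestycki, Caffarelli and Nirenberg, recently proved for the Laplacian, are false for the $p$-Laplacian. For every $1<p<3/2$ and all large $N$ we construct a smooth $f$ and a bounded positive solution of $-\Delta_pu=f(u)$ in $\R^N_+$, with zero Dirichlet data, which is neither monotone nor one-dimensional. For monotonicity the exponent $3/2$ is sharp. If $3/2<p<2$, then in every dimension and whatever the sign of $f(0)$, a nonnegative solution bounded on strips is monotone or is a one-dimensional periodic solution.
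\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

The subject of this paper is the Dirichlet problem
\begin{equation}\label{P}
\begin{cases}
-\Delta_p u=f(u) & \text{in } \R^N_+,\\
u\ge 0 & \text{in } \R^N_+,\\
u=0 & \text{on } \partial\R^N_+,
\end{cases}
\end{equation}
where $1<p<2$, $N\ge2$ and $\Delta_pu=\dv(|\nabla u|^{p-2}\nabla u)$. Points are written $x=(x',y)\in\R^{N-1}\times\R$, and $\R^N_+=\{y>0\}$. Solutions are weak solutions of class $C^1$ up to the boundary. We ask whether a positive solution must increase with $y$.

For $p=2$, Berestycki, Caffarelli and Nirenberg \cite{BCN} proved that this is so when $f$ is Lipschitz and $f(0)\ge0$. They asked whether the sign condition can be dropped. They also conjectured that every bounded positive solution depends on $y$ alone and satisfies $f(\sup u)=0$. After the contributions \cite{Dancer,FS,CEG}, both questions were recently answered affirmatively in all dimensions by Qian, Wang and Wei \cite{QWW}; see also \cite{X}.

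For $p\ne2$, monotonicity was proved for positive nonlinearities in \cite{FMS,FMSR,FMSans}. Esposito, Farina, Montoro and Sciunzi \cite{EFMS} allowed $f$ to change sign, assuming $f(0)\ge0$ and $(2N+2)/(N+2)<p<2$. Their lower bound on $p$ comes from the strong comparison principle, whose range has since been enlarged in \cite{Le}. To our knowledge the case $f(0)<0$ has remained open for $p\neq2$ and $N\ge3$. We show that in this case the answer depends on $p$.

We assume
\begin{equation*}
(h_f)\qquad f\in C^1([0,+\infty)) \text{ and the zeros of $f$ are isolated,}
\end{equation*}
and we write $\Sigma_\lambda=\R^{N-1}\times(0,\lambda)$. When $f(0)<0$, let $g$ be the solution of
\begin{equation}\label{ode}
-(|g'|^{p-2}g')'=f(g),\qquad g(0)=g'(0)=0,
\end{equation}
and let $(0,Y)$ be the maximal interval on which $g'>0$. There $\frac{p-1}{p}(g')^p=-\int_0^gf$. If $Y<\infty$ and $m:=g(Y^-)<\infty$, this identity forces $f(m)>0$. Then $g$ extends to an even $2Y$-periodic solution, and we say that \emph{$g$ is periodic}.

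\begin{thm}\label{A}
Let $1<p<3/2$. There is $N_0=N_0(p)$ such that for every $N\ge N_0$ there exist a bounded function $f\in C^\infty([0,+\infty))$, with $f(0)<0$ and exactly one zero, and a solution $u$ of \eqref{P}, with $u$ and $\nabla u$ bounded, such that:
\begin{itemize}
\item[(i)] $u>0$ in $\R^N_+$;
\item[(ii)] for no $x'$ is the function $y\mapsto u(x',y)$ monotone;
\item[(iii)] $u$ is not a function of $y$ alone, and $f(\sup u)>0$.
\end{itemize}
\end{thm}

\begin{thm}\label{B}
Let $3/2<p<2$ and $N\ge2$, and let $f$ satisfy $(h_f)$. Let $u$ be a solution of \eqref{P} which is bounded in every strip $\Sigma_\lambda$. Then either
\[
\frac{\partial u}{\partial y}\ge0\quad\text{in }\R^N_+,
\]
or $f(0)<0$, $g$ is periodic and $u(x',y)=g(y)$. In particular, positive solutions are monotone.
\end{thm}

Thus both conjectures fail for $p<3/2$, and $3/2$ is the exact threshold for monotonicity to hold in all dimensions. We do not decide the endpoint $p=3/2$, we have not optimized $N_0$, and we do not study one-dimensional symmetry for $p>3/2$.

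The threshold comes from the hyperplanes on which $g'=0$. At distance $t$ from one of them, the weight $|g'|^{p-2}$ of the linearized operator behaves like $t^{-(2-p)/(p-1)}$. It is integrable exactly when $p>3/2$. For smaller $p$ these hyperplanes are so stiff that, in high dimension, there are supersolutions above $g$ which tend to $g$ as $|x'|\to\infty$. Such a barrier lets us place a small spike on the first crest of $g$, and the spike lifts all the interior zeros of $g$. We obtain the spike by a truncated minimization, in the spirit of \cite{FB,dPF}.

For Theorem \ref{B} we move planes as in \cite{EFMS}, and we prove uniqueness for the Cauchy problem at the boundary, where the equation is singular. We conclude by adapting to the weight $|g'|^{p-2}$ the comparison of growth rates introduced for $p=2$ in \cite{QWW}.

\section{Preliminary results}

We set
\[
q=p-1,\qquad p'=\frac pq,\qquad a(\xi)=|\xi|^{p-2}\xi,\qquad P(y)=\frac{|y|^{p'}}{p'},
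\]
so that $\Delta_pP=1$. The symbols $\Delta'$ and $B'_R$ refer to the variable $x'$, and $u_\lambda(x',y)=u(x',2\lambda-y)$.

\begin{defn}
A function $u\in W^{1,p}_{loc}(\Omega)$ is a \emph{supersolution} of $-\Delta_pu=f(u)$ if $\int a(\nabla u)\cdot\nabla\varphi\ge\int f(u)\varphi$ for all $0\le\varphi\in C_c^\infty(\Omega)$. It is a \emph{solution} if equality always holds.
\end{defn}

We use freely the weak comparison principle for $\Delta_p$ in bounded domains and the interior and boundary $C^{1,\alpha}$ estimates \cite{DB,T,Li}. Near a noncritical point solutions are $C^{2,\alpha}$. The difference $w=v-u$ of two solutions satisfies
\begin{equation}\label{diff}
-\dv(\mathbf A\nabla w)=cw,\qquad \mathbf A=\int_0^1Da(\nabla u+t\nabla w)\,dt,
\end{equation}
where $c$ is locally bounded and the eigenvalues of $\mathbf A$ are comparable to $(|\nabla u|+|\nabla v|)^{p-2}$. Near a point where $\nabla u=\nabla v\neq0$, this equation is uniformly elliptic with Lipschitz coefficients. There the \emph{classical} strong maximum principle, Harnack inequality and unique continuation theorem \cite[\S17.2]{H} apply.

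\begin{thm}[\cite{V}]\label{Vaz}
Let $v\in C^1(\overline\Omega)$ satisfy $v\ge0$ and $\Delta_pv\le Cv^{p-1}$ in a connected open set $\Omega$. Then $v\equiv0$ or $v>0$ in $\Omega$. In the second case $\nabla v\ne0$ at each zero of $v$ on $\partial\Omega$ where an interior ball exists.
\end{thm}

\begin{thm}[\cite{DS,Sc}]\label{DSthm}
Let $f$ be locally Lipschitz and let $v\in C^1(\Omega)$ solve $-\Delta_pv=f(v)$. For every $t<p-1$, the function $|\nabla v|^{-t}$ is locally integrable in $\{f(v)\ne0\}$.
\end{thm}

\begin{lem}\label{weakSCP}
Let $3/2<p<2$, and let $u\le v$ be solutions in a connected open set $\Omega$ where $f(u)\ne0$. If $u=v$ in a ball, then $u\equiv v$ in $\Omega$.
\end{lem}

\begin{proof}
Since $2-p<p-1$, the matrix $\mathbf A$ is locally integrable. It is also locally bounded below. Testing \eqref{diff} with $\varphi^2/(w+\varepsilon)$ bounds $\nabla\log(1+w/\varepsilon)$ in $L^2_{loc}$, uniformly in $\varepsilon$. As $\log(1+w/\varepsilon)$ vanishes in a ball, it is bounded in $L^2_{loc}$ by Poincar\'e's inequality. Let $\varepsilon\to0$.
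\end{proof}

The next principle is due to \cite{FMSR}. We include a proof to show that the sign of $f(0)$ plays no role.

\begin{lem}\label{narrow}
Given $f$ locally Lipschitz and $H,K>0$, there is $\varepsilon_0>0$ with the following property. Let $\lambda\le H$ and let $u,v\ge0$ be solutions in $\Sigma_\lambda$, with $C^1$ norms at most $K$ and $u\le v$ on $\partial\Sigma_\lambda$. Assume that for every $x'$ the set
\[
\{y\in(0,\lambda):\ u>v,\ \ |\nabla u|+|\nabla v|\ge\varepsilon_0\ \text{ at }(x',y)\}
\]
has measure at most $\varepsilon_0$. Then $u\le v$.
\end{lem}

\begin{proof}
Let $w=(u-v)^+$, $b=a(\nabla u)-a(\nabla v)$ and $Q=b\cdot\nabla w$. Where $w>0$ we have $Q\ge c|b|^{p'}$ and $Q\ge c(|\nabla u|+|\nabla v|)^{p-2}|\nabla w|^2$. Fix $\alpha\ge1$ with $\beta:=p(\alpha+1)/(2-p)>N$. On each vertical segment, the Cauchy--Schwarz inequality gives
\[
\sup_yw^{\alpha+1}\le C\int_{\{w>0\}}(|\nabla u|+|\nabla v|)^{2-p}dy\int w^{\alpha-1}Q\,dy\le C\varepsilon_0^{2-p}\int w^{\alpha-1}Q\,dy.
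\]
Test with $w^\alpha\varphi^\beta$, where $\varphi(x')$ is a cut-off for $B'_R$. Two applications of Young's inequality yield
\[
\int w^{\alpha-1}Q\varphi^\beta\le C\int w^{\alpha+1}\varphi^\beta+C\int|\nabla\varphi|^\beta .
\]
For small $\varepsilon_0$ the first term on the right is absorbed. The second is $O(R^{N-1-\beta})$.
\end{proof}

The last lemma carries strict inequalities up to a critical hyperplane, for every $p$.

\begin{lem}\label{caps}
Let $0<h\le h_0(N,p)$, and set
\[
\mathcal C=B_1'\times(-h,h),\qquad \mathcal C_+=B_1'\times(0,h),\qquad \mathcal C_h=\overline{B_1'}\times\{h\}.
\]
\begin{itemize}
\item[(i)] Let $V\in C^1(\overline{\mathcal C})$ satisfy $\Delta_pV\le1$ and $V\ge P$ in $\mathcal C$, and $V>P$ on $\mathcal C_h$. Then $V(0)>0$.
\item[(ii)] Let $V\in C^1(\overline{\mathcal C_+})$ satisfy $\Delta_pV\ge1$ and $V\le P$ in $\mathcal C_+$, and $V<P$ on $\mathcal C_h$. Then $V\le0$ at all points of $\mathcal C_+$ near $0$.
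\end{itemize}
\end{lem}

\begin{proof}
Let $v_R(r)$ be the radial solution of $\Delta_pv=1$ with $v_R(R)=v_R'(R)=0$, that is, $|v_R'|^{p-2}v_R'=(r^N-R^N)/(Nr^{N-1})$. For $D=|r-R|\le1$ and $R$ large,
\[
(p'v_R)^{1/p'}=D+O(D^2/R).
\]

(i) Centre $v_R$ at $(R-\frac1{4R})e_N$ and let $B$ be the corresponding ball of radius $R$. It contains $0$. In $B\cap\mathcal C$,
\[
D=y+\frac1{4R}-\frac{|x'|^2}{2R}+O(R^{-2}).
\]
If $h_0$ is small and $R$ is large, then $v_R\le P\le V$ where $|x'|=1$. Also $v_R=0\le V$ on $\partial B$. Finally $v_R\le V$ on $\mathcal C_h$ for large $R$, because $v_R\to P$ there. By comparison, $V(0)\ge v_R(0)>0$.

(ii) Centre $v_R$ at $-(R-\frac1{4R})e_N$ and replace it by $0$ inside the corresponding ball $B$, which contains $0$. The resulting $C^1$ function $v$ satisfies $\Delta_pv\le1$. Outside $B$,
\[
D=y-\frac1{4R}+\frac{|x'|^2}{2R}+O(R^{-2}).
\]
As before $v\ge V$ on $\partial\mathcal C_+$, so $V\le v=0$ in $B\cap\mathcal C_+$.
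\end{proof}

\section{Proof of Theorem \ref{A}}

In this section $1<p<3/2$, that is, $0<q<1/2$. Fix a nondecreasing $f_0\in C^\infty(\R)$ that vanishes only at $2$ and satisfies
\[
f_0=-1\ \text{ on }(-\infty,1],\qquad f_0(4-t)=-f_0(t).
\]
The corresponding solution $g$ of \eqref{ode} is periodic, with $m=4$. Put $y_j=jY$, $\varsigma_j=(-1)^j$ and $t(y)=\operatorname{dist}(y,Y\mathbb Z)$. For a small fixed $h<Y/4$,
\begin{equation}\label{gloc}
g(y)=g(y_j)+\varsigma_jP(y-y_j)\in[0,\tfrac12]\cup[\tfrac72,4]\qquad\text{if }|y-y_j|\le2h .
\end{equation}

\begin{prop}\label{barrier}
There is $N_0(p)\ge3$ such that the following holds for $N\ge N_0$ and $\delta\in(0,1)$. There is a function $\bar u$ on $\R^N$, radial in $x'$ and with Lipschitz constant bounded independently of $\delta$, such that:
\begin{itemize}
\item[(i)] $0<\bar u-g\le\delta/2$, and $\bar u-g\to0$ uniformly as $|x'|\to\infty$;
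\item[(ii)] $\bar u$ is a supersolution of $-\Delta_pv=f_0(v)$;
\item[(iii)] no local solution of this equation touches $\bar u$ from below.
\end{itemize}
\end{prop}

\begin{proof}
We construct a smooth function $U(r,y)$, for large $r$, with $U>g$, $U_r<0$ and
\[
\mathcal N(U):=\dv_{(r,y)}a(DU)+\frac{N-2}{r}|DU|^{p-2}U_r+f_0(U)<0 .
\]

\emph{Step 1: definition of $U$.} Define $\Phi(\beta,y)$ and $G(\beta,y)$ by
\begin{equation}\label{Phi}
(\beta^2+\Phi^2)^{\frac{p-2}2}\,\Phi=y,\qquad G(\beta,y)=\int_0^y\Phi(\beta,s)\,ds .
\end{equation}
Then $G(0,y)=P(y)$. The function $\Phi$ is smooth off the origin, even in $\beta$, and satisfies $\Phi(s\beta,s^qy)=s\Phi(\beta,y)$. For $\beta>0$ we therefore have $S:=(\beta^2+\Phi^2)^{1/2}\asymp\beta+|y|^{1/q}$ and
\[
|\Phi_y|\le CS^{1-q},\quad|\Phi_\beta|\le C\beta S^{-1},\quad|\Phi_{\beta\beta}|\le CS^{-1},\quad|\Phi_{\beta y}|\le C\beta S^{-1-q}.
\]
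Since $\int_0^\infty S^{-1}dy\le C\beta^{q-1}$, it follows that
\begin{equation}\label{Gest}
|G-P|\le C\beta^p,\qquad|G_\beta|\le C\beta^q,\qquad|G_{\beta\beta}|\le C\beta^{q-1}.
\end{equation}
Set
\[
\omega=\frac{4q}{1-2q}>0,\qquad \mu=\frac{3\omega}q,\qquad\kappa=\frac{2\mu+5}{q},
\]
and
\[
\psi=r^{-\kappa},\qquad\eta=r^{-\kappa-2},\qquad\beta=-\eta'(r),\qquad\sigma=r^{-\omega}.
\]
Take smooth functions $\theta,\chi$ with values in $[0,1]$, such that $\theta=0$ on $[0,\frac12]$, $\theta=1$ on $[1,\infty)$, $\chi=1$ on $[0,h]$ and $\chi=0$ on $[2h,\infty)$. If $y_j$ is the point of $Y\mathbb Z$ nearest to $y$, define
\[
z=\eta+\psi\,|g'|\,\theta(t/\sigma),\qquad\zeta=\varsigma_j\,\chi(t)\big(G(\beta,t)-P(t)\big),\qquad U=g+z+\zeta .
\]
Derivatives of $\theta(t/\sigma)$ are supported where $t\le\sigma$. There $\psi|g'|\le\psi\sigma^{1/q}=o(\eta)$, because $\omega/q>2$. Hence, for large $r$,
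\begin{equation}\label{zr}
z_r\le-z/r,\qquad|z_{rr}|\le Cz/r^2 .
\end{equation}
By \eqref{Gest}, $|\zeta|+r|\zeta_r|\le C\beta^p=o(\eta)$. Thus $0<U-g\le Cr^{-\kappa}$ and $U_r<0$. The constants $c,C$ in Steps 1--3 do not depend on $N$.

\emph{Step 2: the region $t\le\sigma/2$.} Here $U=g(y_j)+\eta+\varsigma_jG(\beta,y-y_j)$ is smooth, and $f_0(U)=-\varsigma_j$. Put $\xi=(-\beta,\varsigma_j\Phi)$, so that $|\xi|=S$. By Step 1,
\[
|DU-\xi|\le C\frac{\beta^{1+q}}r,\qquad|U_{rr}|+|U_{ry}|\le C\frac\beta r,\qquad U_{yy}=\varsigma_j\Phi_y .
\]
Write $a^{ik}$ for the entries of $Da$. Differentiating \eqref{Phi} in $y$ gives $a^{yy}(\xi)\Phi_y=1$. Therefore
\[
|a^{yy}(DU)U_{yy}+f_0(U)|\le CS^{p-3}\,\frac{\beta^{1+q}}r\,S^{1-q}\le CS^{p-2}\frac\beta r .
\]
The terms containing $U_{rr}$ and $U_{ry}$ obey the same bound, while $U_r\le-\beta/2$. We obtain
\begin{equation}\label{inner}
\mathcal N(U)\le\big(C-c(N-2)\big)S^{p-2}\frac\beta r .
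\end{equation}

\emph{Step 3: the linearized operator in the region $t\ge\sigma/2$.} With $\varrho=|g'|^{p-2}$, the linearization of $\mathcal N$ at $g$ is
\[
\mathcal Lz=q(\varrho z_y)_y+f_0'(g)z+\varrho\Big(z_{rr}+\frac{N-2}rz_r\Big).
\]
The first two terms annihilate $g'$. Applied to $z$, they leave only two contributions.

The first is $f_0'(g)\eta$. It is supported where $\theta=1$ and $|g'|\ge c$, so it is at most $C\varrho z/r^2$.

The second is supported in $\{\sigma/2\le t\le\sigma\}$ and is $O(\psi/\sigma)$. In that set $\varrho\asymp\sigma^{1-1/q}$. Since $\sigma^{2-1/q}=r^4$, we get
\[
\varrho z/r^2\ge c\,\sigma^{1-1/q}\,\psi\,r^{-4}=c\,\psi/\sigma .
\]
This is the place where $q<1/2$ is essential. Together with \eqref{zr}, these bounds give
\begin{equation}\label{outer}
\mathcal Lz\le\big(C-(N-2)\big)\varrho z/r^2 .
\end{equation}
Choose $N_0$ so that the brackets in \eqref{inner} and \eqref{outer} are at most $-1$, and fix $N\ge N_0$. Then $\mathcal Lz\le-cr^{-\kappa-4}$.

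\emph{Step 4: the nonlinear terms in the region $t\ge\sigma/2$.} Here $|g'|\ge cr^{-\omega/q}$. The derivatives of $z$ of order at most two are $O(r^{-\kappa})$, since $1/q>2$. By Step 1, those of $\zeta$ are
\[
O\big(\beta^p+\beta^2t^{-1-1/q}\big)=O(r^{\mu-p\kappa}).
\]
In particular $|DU-Dg|\le|g'|/2$ for large $r$. In this range, the first and second derivatives of $\mathcal N$ with respect to $(U,DU,D^2U)$ are $O(|g'|^{p-4})=O(r^\mu)$. Taylor's formula gives
\[
|\mathcal N(U)-\mathcal Lz|\le Cr^{2\mu-p\kappa}=Cr^{-\kappa-5}.
\]
Hence $\mathcal N(U)<0$ for large $r$.

\emph{Step 5: conclusion.} Let $\bar u(x)=U(L+|x'|,y)$ with $L$ so large that (i) holds. Since $U_r<0$ and $1/|x'|>1/(L+|x'|)$, we have
\[
\Delta_p\bar u+f_0(\bar u)<0\quad\text{and}\quad\nabla\bar u\ne0\qquad\text{for }x'\ne0 .
\]
The axis $\{x'=0\}$ has codimension at least two and $a(\nabla\bar u)$ is bounded, so (ii) follows. Off the axis, a solution touching $\bar u$ from below would be $C^2$ near the contact point, and this contradicts the strict inequality. On the axis $\bar u$ has a concave corner, which no differentiable function touches from below. This proves (iii).
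\end{proof}

We now add the spike. Fix a nondecreasing $\Gamma\in C^\infty(\R)$ with $\Gamma=0$ on $(-\infty,1]$ and $\Gamma=1$ on $[2,\infty)$. Put $\Gamma_\delta(s)=\Gamma((s-4)/\delta)$, $x_0=Ye_N$ and $B=B_h(x_0)$.

\begin{prop}\label{spike}
Let $N\ge N_0$ and let $\delta>0$ be small. There are $\Lambda\ge0$ and a solution $u$ of \eqref{P} with $f=f_0+\Lambda\Gamma_\delta'$, such that $u$ and $\nabla u$ are bounded and
\[
u\ge g\ \text{ in }\R^N_+,\qquad u\le\bar u\ \text{ in }\R^N_+\setminus B,\qquad\max_{\overline B}u\ge4+\delta .
\]
\end{prop}

\begin{proof}
We choose $\delta$ first, then a small length $\ell$, and finally let $R\to\infty$. Constants do not depend on $\delta$, $\ell$ or $R$. Let $\Omega=B_R(Re_N)$, with $R$ so large that $B_{2h}(x_0)\subset\Omega$. Set
\[
\tilde f(x,s)=f_0\big(\min\{\max\{s,g(y)\},\bar u(x)\}\big),\qquad\tilde F(x,s)=\int_0^s\tilde f(x,\tau)\,d\tau .
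\]
Then $|\tilde f|\le1$, and $\tilde f\equiv1$ for $x\in B_{2h}(x_0)$. On the functions $v\in g+W_0^{1,p}(\Omega)$ that are radial in $x'$, consider
\begin{gather*}
J(v)=\int_\Omega\frac{|\nabla v|^p}p-\tilde F(x,v),\\
I(v)=J(v)-A\delta^p\ell^{N-p}\arctan\Big(\ell^{-N}\int_B\Gamma_\delta(v)\Big),
\end{gather*}
where $A=A(N,p)$ is fixed in Step 2. By the direct method, $J$ has a minimizer $u_*$ and $I$ has a minimizer $u$. Averaging test functions over rotations in $x'$, we find $-\Delta_pu_*=\tilde f(x,u_*)$ and
\begin{equation}\label{EL}
-\Delta_pu=\tilde f(x,u)+\Lambda\mathbf 1_B\Gamma_\delta'(u),\qquad0<\Lambda\le A\delta^p\ell^{-p}.
\end{equation}

\emph{Step 1: first bounds.} We have $\tilde f(x,s)=f_0(g)$ for $s\le g$, so comparison gives $u,u_*\ge g$. Where $u>\bar u+6$, the right-hand side of \eqref{EL} equals $f_0(\bar u)$, so $u\le\bar u+6$. That right-hand side is $O(\ell^{-p})$ everywhere. The $C^{1,\alpha}$ estimates at scale $\ell$ then give
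\begin{equation}\label{lip}
|\nabla u|\le C/\ell\quad\text{in }\Omega .
\end{equation}

\emph{Step 2: the spike is present.} Let $\varphi\in C_c^\infty(B_2)$ be radial, with $\varphi=1$ on $B_1$, and put $\varphi_\ell=3\delta\,\varphi((x-x_0)/\ell)$. For small $\ell$ we have $u_*+\varphi_\ell\ge4+2\delta$ in $B_\ell(x_0)$. Since $-\Delta_pu_*=1$ in $B$ and $p<2$,
\begin{align*}
J(u_*+\varphi_\ell)-J(u_*)&=\int\frac{|\nabla u_*+\nabla\varphi_\ell|^p-|\nabla u_*|^p}p-a(\nabla u_*)\cdot\nabla\varphi_\ell\\
&\le C\int|\nabla\varphi_\ell|^p=C_1\delta^p\ell^{N-p}.
\end{align*}
Fix $A>C_1/\arctan|B_1|$. Then $I(u)<J(u_*)\le J(u)$, and hence
\begin{equation}\label{energy}
\max_{\overline B}u>4+\delta,\qquad J(u)-J(u_*)\le2A\delta^p\ell^{N-p}.
\end{equation}

\emph{Step 3: the spike is localized.} Let $w=(u-\bar u)^+$, extended by zero outside $\Omega$. We use $J(u-w)\ge J(u_*)$, the supersolution property of $\bar u$, and \eqref{lip}:
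\begin{align*}
J(u)-J(u_*)&\ge\int_{\{w>0\}}\frac{|\nabla u|^p-|\nabla\bar u|^p}p-a(\nabla\bar u)\cdot\nabla w\\
&\ge c\int(|\nabla u|+|\nabla\bar u|)^{p-2}|\nabla w|^2\ge c\,\ell^{2-p}\int|\nabla w|^2 .
\end{align*}
By \eqref{energy} and Sobolev's inequality, with $2^*=2N/(N-2)$,
\begin{equation}\label{sob}
\int w^{2^*}\le C\delta^{p2^*/2}\ell^N .
\end{equation}
If $w(x)=s$, then $w\ge s/2$ in $B_{cs\ell}(x)$ by \eqref{lip}. So \eqref{sob} gives $s\le C\delta^{p/N}$. If moreover $|x'|\ge h/4$, rotating this ball about the axis produces a set of measure at least $c(s\ell)^2$. In that case $s^{2^*+2}\le C\ell^{N-2}$.

Let $x\in B\setminus B_{h/2}(x_0)$. If $|y-Y|\ge h/4$, then
\[
u(x)\le4-P(h/4)+\delta+C\delta^{p/N}\le4,
\]
provided $\delta$ is small. We now fix such a $\delta$. Otherwise $|x'|\ge h/4$, and $u(x)\le4+\delta$ for small $\ell$. Hence the last term in \eqref{EL} vanishes outside $B_{h/2}(x_0)$.

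\emph{Step 4: removing the truncation.} Near $\partial B$ we now have $-\Delta_pu=1$, so $u$ is bounded there in $C^{1,\alpha}$, uniformly in $\ell$ and $R$. By \eqref{sob}, any limit of such functions as $\ell\to0$ lies below $\bar u$. It solves $-\Delta_pv=1=f_0(v)$, so it lies strictly below $\bar u$ by Proposition \ref{barrier}(iii). We can therefore fix $\ell$ such that $u<\bar u$ on $\partial B$ for all large $R$.

Where $u>\bar u$ in $\Omega\setminus B$, we have $-\Delta_pu=f_0(\bar u)$. By comparison, $u\le\bar u<4+\delta$ in $\Omega\setminus B$. Thus \eqref{EL} reads
\[
-\Delta_pu=f_0(u)+\Lambda\Gamma_\delta'(u)\quad\text{in }\Omega .
\]
Let $R\to\infty$ along a subsequence for which $\Lambda$ converges and $u$ converges in $C^1_{loc}(\R^N_+)$. By \eqref{lip} the limit satisfies $|u-g|\le Cy/\ell$, so it vanishes on $\partial\R^N_+$. All the other properties pass to the limit.
\end{proof}

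\begin{proof}[Proof of Theorem \ref{A}]
Take $f$ and $u$ from Proposition \ref{spike}. The function $f$ is smooth and bounded, $f(0)=-1$, and its only zero is $2$. For $j\ge3$ we have $u(x',y_j)\ge4$ if $j$ is odd and $u(x',y_j)\le\delta$ if $j$ is even. This gives (ii). Next, $u-g\to0$ as $|x'|\to\infty$, while $\sup u>4=\max g$. This gives (iii).

It remains to prove (i). Note that $g$ also solves the equation with $f$. In each slab $\mathcal S_j=\{y_{j-1}<y<y_j\}$ we have $g'\ne0$. By the classical strong maximum principle, either $u\equiv g$ or $u>g$ in $\mathcal S_j$. We claim that if $u>g$ in $\mathcal S_j$, then $u>g$ on $\{y=y_j\}$, and hence in $\mathcal S_{j+1}$. Fix $x_1'\in\R^{N-1}$ and use Lemma \ref{caps} with height $\min\{h,h_0\}$.

If $j$ is even, part (i) of that lemma applies to $V=u(x_1'+x',y_j-y)$, because $f\ge-1$. It gives $u(x_1',y_j)>0$.

If $j$ is odd, part (ii) applies to $V=4-u(x_1'+x',y_j-y)$, because $f\ge1$ on $[3,\infty)$. So $V\le0$ in a half-ball centred at $0$, where also $\Delta_pV\ge1$. If $V(0)=0$, Theorem \ref{Vaz} gives $\nabla V(0)\ne0$. This is impossible, since $V\le P$ in a full neighbourhood of $0$. The claim follows.

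Since $u>g$ somewhere in $B$, we have $u>g$ in $\mathcal S_1$ or in $\mathcal S_2$. Hence $u>g\ge0$ for $y>Y$. For $0<y\le Y$ we have $u\ge g>0$.
\end{proof}

\section{Proof of Theorem \ref{B}}

From now on $3/2<p<2$ and $f$ satisfies $(h_f)$. We begin with a linear uniqueness statement.

\begin{lem}\label{band}
Let $\varrho\in L^1(0,H)$ with $\inf\varrho>0$, and let $c\in L^\infty(0,H)$. Let $z$ be a weak solution of
\begin{equation}\label{lin}
q(\varrho z_y)_y+\varrho\Delta'z+c(y)z=0\ \text{ in }\Sigma_H,\qquad\sup_{x'}\int_{B_1'(x')}\sup_y|z|<\infty .
\end{equation}
If $z$ and $\varrho z_y$ have zero traces on $\{y=0\}$, as distributions in $x'$, then $z\equiv0$.
\end{lem}

\begin{proof}
Let $Z$ be the convolution of $z$ in $x'$ with a Schwartz function $\varphi$, and let $F=q\varrho Z_y$. Then $Z$ and $\Delta'Z$ are bounded, and
\begin{equation}\label{sys}
Z_y=\frac F{q\varrho},\qquad F_y=-cZ-\varrho\Delta'Z .
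\end{equation}
In particular $F$ is bounded and absolutely continuous in $y$. This is immediate for compactly supported $\varphi$, and the bound in \eqref{lin} extends it to all $\varphi$. If $\hat\varphi$ is supported in $\overline{B_k'}$, Bernstein's inequality gives
\begin{equation}\label{bern}
\|\Delta'Z(\cdot,y)\|_\infty\le Ck^2\|Z(\cdot,y)\|_\infty .
\end{equation}
Gronwall's lemma then yields $Z\equiv0$. Since $k$ is arbitrary, $z\equiv0$.
\end{proof}

The next result replaces the unique continuation theorem at the boundary.

\begin{prop}\label{cauchy}
Let $f(0)<0$, and let $v\in C^1(\overline{\Sigma_H})$ be a bounded nonnegative solution with $v=|\nabla v|=0$ on $\{y=0\}$. Then $v=g$ in $\Sigma_{\min\{H,Y\}}$.
\end{prop}

\begin{proof}
Multiplying $v$ by a constant, we may assume $f(0)=-1$. Put $z=v-g$.

\emph{Step 1: the leading term.} Extended by zero, $v$ is nonnegative and has bounded $p$-Laplacian. Harnack's inequality \cite{Se} gives $\sup_{B_r(x)}v\le C(v(x)+r^{p'})$. With the gradient estimate, this shows that near $\{y=0\}$
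\[
v\le Cy^{p'},\qquad|\nabla v|^p\le Cv .
\]
Let $V$ be a $C^1_{loc}$ limit of functions $t_j^{-p'}v(x_j'+t_jx',t_jy)$ with $t_j\to0$. It satisfies the same bounds, and $\Delta_pV=1$ in $\R^N_+$. We claim that $V=P$.

We use the $P$-function method, as in \cite{CGS}. Let $\Lambda=\sup_{\{V>0\}}|\nabla V|^p/(p'V)\in(0,\infty)$. Rescale $V$ along a maximizing sequence so that its value there is $1$. In the limit we get a positive solution $W$ of $\Delta_pW=1$ near $0$, for which
\[
\Psi=|\nabla W|^p/p'-\Lambda W
\]
has a zero maximum at $0$. In particular $\nabla W(0)\neq0$. The matrix $M=Da(\nabla W)D^2W$ has real eigenvalues. Differentiating the equation gives
\[
\nabla\Psi=M^T\nabla W-\Lambda\nabla W,\qquad\dv\big(Da(\nabla W)\nabla\Psi\big)=q\big(\operatorname{tr}(M^2)-\Lambda\big).
\]
So $\Lambda$ is an eigenvalue of $M(0)$, and $\Lambda^2\le\operatorname{tr}(M(0)^2)\le\Lambda$. Thus $\Lambda\le1$.

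It follows that $(p'V)^{1/p'}$ is $1$-Lipschitz, whence $V\le P$. If $V\not\equiv P$, then $V<P$ in $\R^N_+$ by the classical strong maximum principle. Lemma \ref{caps}(ii) then makes $V$ vanish in an open subset of $\R^N_+$, contradicting $\Delta_pV=1$. The claim is proved.

The same applies to $g$. By Schauder estimates, uniformly in $x'$,
\begin{equation}\label{asym}
|z|+y|\nabla z|+y^2|D^2z|=o(y^{p'})\qquad\text{as }y\to0 .
\end{equation}

\emph{Step 2: $z$ vanishes to infinite order.} Let $n(t)=\sup_{x'}|z(x',t)|$. Suppose that $k=\sup\{\mu:n(t)=O(t^\mu)\text{ as }t\to0\}$ is finite; by \eqref{asym}, $k\ge p'$. We select scales in a standard way (compare \cite[Lemma 2.3]{LO}). Put $\varpi(s)=\max\{s^{k-1/2},s^{k+1/2}\}$. Choose $s_j\to0$ with $n(s_j)/s_j^{k+1/2}\to\infty$, and let $t_j$ maximize $n(t)/\varpi(t/s_j)$ on a fixed small interval $(0,t_0]$. Then $n(t_j)/t_j^{k+1/2}\to\infty$, so $t_j\to0$. Moreover $n(yt_j)\le\varpi(y)n(t_j)$ for $y\le t_0/t_j$.

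For suitable $x_j'$, the functions $z(x_j'+t_jx',t_jy)/n(t_j)$ subconverge to some $\tilde z$ with $\tilde z(0,1)\ne0$ and $|\tilde z|\le\varpi(y)$. By \eqref{diff} and \eqref{asym}, $\tilde z$ solves \eqref{lin} in $\Sigma_2$ with $c=0$ and $\varrho=y^{1-1/q}$. This weight is integrable because $p>3/2$. Interior estimates give $\varrho\tilde z_y=O(y^{k-1/2-1/q})$, which tends to $0$. Lemma \ref{band} yields $\tilde z\equiv0$, a contradiction.

Hence $z$, and by interior estimates $\nabla z$, are $O(y^\mu)$ for every $\mu$.

\emph{Step 3: a Carleman estimate.} Let $\mathsf a$ be the matrix $Da(\nabla v)$ divided by its $(N,N)$ entry. It is uniformly elliptic, and $y|\nabla\mathsf a|\to0$ as $y\to0$ by \eqref{asym}. Subtracting the nondivergence forms of the equations for $v$ and $g$, and using $|g''|\le Cg'/y$, we get for small $y$
\[
|\dv(\mathsf a\nabla z)|\le C\big(y^{-1}|\nabla z|+y^{-2}|z|\big).
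\]
Let $\vartheta(y)$ be a cut-off equal to $1$ for $y\le d$ and to $0$ for $y\ge2d$, with $d$ small. For large $\tau$ put $\Upsilon=y^{-\tau}\vartheta(y)e^{-\sqrt{1+|x'|^2}}z$ and
\[
\mathcal S\Upsilon=\dv(\mathsf a\nabla\Upsilon)+\tau^2y^{-2}\Upsilon,\qquad\mathcal T\Upsilon=y^{-1}\mathsf a^{Nk}\Upsilon_k-y^{-2}\Upsilon .
\]
Then, in $\Sigma_{2d}$,
\[
|\mathcal S\Upsilon+2\tau\mathcal T\Upsilon|\le C\big(y^{-1}|\nabla\Upsilon|+\tau y^{-2}|\Upsilon|\big)+C_d\,d^{-\tau}e^{-|x'|}.
\]
Let $\mathcal E=\int(y^{-2}|\nabla\Upsilon|^2+\tau^2y^{-4}\Upsilon^2)$, which is finite by Step 2. Integration by parts, justified by Step 2 and a cut-off near $y=0$, gives
\[
\int\mathcal S\Upsilon\,\mathcal T\Upsilon=\int\frac{(\mathsf a^{Nk}\Upsilon_k)^2+\frac12\mathsf a\nabla\Upsilon\cdot\nabla\Upsilon}{y^2}+\Big(\frac{\tau^2}2-3\Big)\int\frac{\Upsilon^2}{y^4}+\mathcal R,
\]
where $|\mathcal R|\le C\mathcal E\sup_{\Sigma_{2d}}y|\nabla\mathsf a|$. For $d$ small and $\tau$ large, the right-hand side is at least $c\mathcal E$. Therefore
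\[
4c\tau\mathcal E\le\int|\mathcal S\Upsilon+2\tau\mathcal T\Upsilon|^2\le C\mathcal E+C_d\,d^{-2\tau}.
\]
Letting $\tau\to\infty$, we find $z=0$ in $\Sigma_d$. Since $g'>0$ on $(0,Y)$, classical unique continuation extends this to $\Sigma_{\min\{H,Y\}}$.
\end{proof}

We record a consequence of Theorem \ref{Vaz} and of $f(m)>0$:
\begin{equation}\label{crest}
\begin{gathered}
\text{if $Y<\infty$ and a solution equals $g$ in $\Sigma_Y$, then it is not}\\
\text{nondecreasing in $y$ in any larger strip.}
\end{gathered}
\end{equation}
Indeed, it would be at least $m$ just above $\{y=Y\}$, with zero gradient on that hyperplane.

Now let $u$ be as in Theorem \ref{B}. It is bounded in $C^{1,\alpha}$ on each strip. Hence the closure $\mathcal H$ of its horizontal translates in $C^1_{loc}(\overline{\R^N_+})$ is a compact set of solutions. Define
\[
\lambda=\sup\{s>0:\ u\le u_t\text{ in }\Sigma_t\text{ for all }t\le s\}.
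\]
By Lemma \ref{narrow}, $\lambda>0$. If $\lambda=\infty$, then $u_y\ge0$ in $\R^N_+$. So we assume $\lambda<\infty$. Every $v\in\mathcal H$ satisfies $v\le v_\lambda$ and $v_y\ge0$ in $\Sigma_\lambda$. If $f(0)<0$, we fix $\delta\in(0,\lambda)$ such that $f(v)<0$ in $\Sigma_\delta$ for all $v\in\mathcal H$.

\begin{prop}\label{stop}
Assume $\lambda<\infty$. Then $f(0)<0$, $g$ is periodic and $\lambda=Y$. Moreover, some $v\in\mathcal H$ equals $g$ in $\Sigma_{2\lambda}$, and so does every $v\in\mathcal H$ that coincides with $v_\lambda$ in a ball of $\Sigma_\delta$.
\end{prop}

\begin{proof}
There are $\lambda_j\downarrow\lambda$ for which $u\le u_{\lambda_j}$ fails in $\Sigma_{\lambda_j}$. By Lemma \ref{narrow}, it fails at points with $\varepsilon_0/4\le y\le\lambda-\varepsilon_0/4$ and $|\nabla u|+|\nabla u_{\lambda_j}|\ge\varepsilon_0$. In the limit we find $v\in\mathcal H$ which touches $v_\lambda$ at a noncritical point of $\Sigma_\lambda$. Near that point $v=v_\lambda$. So $v=v_\lambda$ in some ball on whose closure $f(v)\ne0$.

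Following \cite{EFMS}, we slide this ball downwards until it first meets $\{f(v)=0\}$ or $\{y=0\}$. By Lemma \ref{weakSCP}, $v=v_\lambda$ in the region it sweeps. Suppose it stops at an interior point $x_1$ with $f(v(x_1))=0$. Since $v_y\ge0$, the value $v(x_1)$ is the largest zero of $f$ below the values of $v$ in the initial ball. As $f$ is Lipschitz and $p<2$, Theorem \ref{Vaz} applies to $v-v(x_1)$ in the final ball and gives $\nabla v(x_1)\ne0$. Hence $v=v_\lambda$ near $x_1$, and we can restart from a ball in which $v<v(x_1)$.

The range of $v$ in $\Sigma_\lambda$ contains finitely many zeros of $f$, so eventually a ball reaches $\{y=0\}$. Then $v$ vanishes at a point of $\{y=2\lambda\}$. If $f(0)\ge0$, Theorem \ref{Vaz} would give $v\equiv0$, which is false. So $f(0)<0$, and $v=v_\lambda$ in a ball of $\Sigma_\delta$.

Now let $v\in\mathcal H$ be any function with this last property. By Lemma \ref{weakSCP}, $v=v_\lambda$ in $\Sigma_\delta$. Thus $v=0$ on $\{y=2\lambda\}$. There $\nabla v=0$, because $v\ge0$. By symmetry $\nabla v=0$ on $\{y=0\}$ as well. Proposition \ref{cauchy} gives
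\[
v=v_\lambda=g\quad\text{in }\Sigma_{\min\{Y,2\lambda\}} .
\]
If $Y>\lambda$, both $v_y$ and $-v_y$ would be positive on $\{y=\lambda\}$. The case $Y<\lambda$ is excluded by \eqref{crest}. So $Y=\lambda$, $g$ is periodic, and $v=g$ in $\Sigma_{2\lambda}$.
\end{proof}

It remains to pass from $v$ to $u$. The scheme of the next two lemmas is that of \cite[Section 3]{QWW}. Let $H=2\lambda-\delta/2$ and
\[
D(x')=\int_{B_1'(x')\times(\delta/2,\delta)}(u_\lambda-u),\qquad E(x')=\Big(\int_{B_1'(x')}\sup_{0<y<H}|u-g|^2\Big)^{1/2}.
\]
Then $0\le D\le CE$, since $g=g_\lambda$. Proposition \ref{stop} shows that $\inf D=0$, and that
\begin{equation}\label{conv}
D(x_j')\to0\quad\Longrightarrow\quad u(x_j'+\cdot,\cdot)\to g\ \text{ in }C^1_{loc}(\overline{\Sigma_{2\lambda}}).
\end{equation}
In both lemmas we assume that $D>0$ everywhere, and \eqref{lin} is understood with $\varrho=|g'|^{p-2}$ and $c=f'(g)$. This weight belongs to $L^1(0,2\lambda)$ because $p>3/2$.

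\begin{lem}\label{slow}
For every $\gamma>0$ there are $R,\tau>0$ such that $D(x')<\tau$ implies $\sup_{B_R'(x')}D\le e^{\gamma R}D(x')$.
\end{lem}

\begin{proof}
Let $W$ be any positive solution of the differential equation in \eqref{lin} in $\Sigma_\lambda$. Let $D_W$ be defined like $D$, with $W$ in place of $u_\lambda-u$. The quotient $k=W/g'$ solves
\[
q\big((g')^pk_y\big)_y+(g')^p\Delta'k=0 .
\]
The function $(g')^{-p}$ is not integrable at either end of $(0,\lambda)$. Hence the first Dirichlet eigenvalue $\mu$ of $-q((g')^p\phi')'=\mu(g')^p\phi$ on $(\varepsilon,\lambda-\varepsilon)$ tends to $0$ with $\varepsilon$.

Fix $\varepsilon<\min\{\delta/2,\lambda-\delta\}$ with $\mu\le\gamma^2/8$, and let $\phi>0$ be the eigenfunction. Then $e^{-\gamma|x'|/2}\phi(y)$ is a subsolution for large $|x'|$. Harnack's inequality and the maximum principle give $k\ge c_\gamma D_W(0)e^{-\gamma|x'|/2}\phi$ for $\varepsilon<y<\lambda-\varepsilon$. By translation invariance,
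\[
D_W(x')\le C_\gamma e^{\gamma|x'|/2}D_W(0).
\]
Choose $R$ with $C_\gamma<e^{\gamma R/2}$. If no $\tau$ worked, there would be offending points $x_j'$ with $D(x_j')\to0$. By \eqref{conv}, \eqref{diff} and Harnack's inequality, the functions $(u_\lambda-u)(x_j'+\cdot,\cdot)/D(x_j')$ would subconverge locally in $\Sigma_\lambda$ to such a $W$, with $D_W(0)=1$ and $\sup_{B_R'}D_W\ge e^{\gamma R}$. This is a contradiction.
\end{proof}

\begin{lem}\label{fast}
There are $R_0,\eta>0$ such that $E(x')<\eta$ implies $\sup_{B_{R_0}'(x')}E>2E(x')$.
\end{lem}

\begin{proof}
Otherwise there are $x_j'$ with $E_j:=E(x_j')\to0$ and $E\le2E_j$ in $B_j'(x_j')$. Let $u_j$ be the corresponding translates of $u$, and put
\[
z_j=\frac{u_j-g}{E_j},\qquad b_j=\frac{a(\nabla u_j)-a(\nabla g)}{E_j}=\mathbf A_j\nabla z_j .
\]
Then $-\dv b_j=c_jz_j$ and $c\,\mathrm{Id}\le\mathbf A_j\le C\varrho\,\mathrm{Id}$. By \eqref{conv}, $c_j\to f'(g)$ locally uniformly and $\mathbf A_j\to Da(\nabla g)$ almost everywhere in $\Sigma_{2\lambda}$.

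\emph{Step 1: compactness.} Fix $H<H'<2\lambda$. For $H\le y\le H'$ we write
\[
z_j(x',y)=z_j(x',2\lambda-y)+E_j^{-1}\big((u_j)_\lambda-u_j\big)(x',2\lambda-y).
\]
The last term is locally bounded, by Harnack's inequality and $D\le CE$. So $\sup_{0<y<H'}|z_j|$ is bounded in $L^2_{loc}(\R^{N-1})$. Since $\varrho\in L^1$, the functions $\varrho z_j^2$ are bounded in $L^1_{loc}$. Caccioppoli's inequality now bounds $\mathbf A_j\nabla z_j\cdot\nabla z_j$ in $L^1_{loc}(\overline{\Sigma_H})$.

Along a subsequence, $z_j\to z$ weakly in $H^1_{loc}(\overline{\Sigma_H})$ and strongly in $L^2_{loc}(\overline{\Sigma_H})$. The one-dimensional inequality $\|\phi\|_\infty^2\le C\|\phi\|_{L^2}\|\phi\|_{H^1}$ gives $\sup_{0<y<H}|z_j-z|\to0$ in $L^2_{loc}$. Therefore $z\not\equiv0$, $z$ has zero trace, and $z$ obeys the bound in \eqref{lin}.

By dominated convergence, $\mathbf A_j^{1/2}$ converges in $L^2_{loc}$. Hence $b_j=\mathbf A_j^{1/2}(\mathbf A_j^{1/2}\nabla z_j)$ is equi-integrable and converges weakly in $L^1_{loc}$ to $Da(\nabla g)\nabla z$. Thus $z$ solves \eqref{lin}.

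\emph{Step 2: sign conditions.} Let $0\le\varphi\in C_c^\infty(\R^{N-1})$. The functions $y\mapsto\int(b_j\cdot e_N)\varphi\,dx'$ have equi-integrable derivatives, by the equation. So they converge uniformly on $[0,H]$. They are nonnegative at $y=0$ and at $y=\lambda$, where $u_y\ge0$ and $g'=0$. Hence the traces of $\varrho z_y$ on these two hyperplanes are nonnegative measures.

\emph{Step 3: conclusion.} Take a Schwartz function $\varphi\ge0$ with $\varphi(0)>0$ and $\hat\varphi$ supported in $\overline{B_k'}$. Define $Z$ and $F$ as in \eqref{sys}. When the term $\Delta'Z$ is dropped, that system has the solution $(g',-f(g))$. By \eqref{bern} and Gronwall's lemma,
\[
\Big|(Z,F)(x',y)-\frac{F(x',0)}{|f(0)|}\big(g',-f(g)\big)(y)\Big|\le Ck^2\|Z\|_\infty .
\]
At $y=\lambda$ we have $F\ge0$ and $-f(g)=-f(m)<0$. It follows that $0\le F(x',0)\le Ck^2\|Z\|_\infty$, and then $\|Z\|_\infty\le Ck^2\|Z\|_\infty$. For small $k$ we get $Z\equiv0$ and $F(\cdot,0)\equiv0$. The trace of $\varrho z_y$ on $\{y=0\}$ is nonnegative, so it must vanish. Lemma \ref{band} gives $z\equiv0$, a contradiction.
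\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Suppose that $u$ is not nondecreasing in $y$. Then $\lambda<\infty$, and Proposition \ref{stop} applies.

Assume first that $D>0$ everywhere. Let $R_0,\eta$ be given by Lemma \ref{fast}, and let $R,\tau$ be given by Lemma \ref{slow} with $\gamma=(\log2)/(2R_0)$. By \eqref{conv} we may decrease $\tau$ so that $E\ge\eta$ implies $D\ge\tau$. For $x'$ with $D(x')<\tau$, let $d$ be the distance from $x'$ to $\{D\ge\tau\}$. Iterating Lemma \ref{fast} and using $D\le CE$, we get
\[
d\le R_0\log_2\big(C/D(x')\big).
\]
Iterating Lemma \ref{slow} along a shortest segment to $\{D\ge\tau\}$, we get
\[
\tau\le e^{\gamma(d+R)}D(x')\le CD(x')^{1/2}.
\]
This contradicts $\inf D=0$.

Hence $D$ vanishes somewhere, and Proposition \ref{stop} gives $u=g$ in $\Sigma_{2Y}$. The function $u(x',y+2Y)$ is again a solution of \eqref{P}, bounded on strips, and its gradient vanishes on the boundary. By Proposition \ref{cauchy} and \eqref{crest}, it is not nondecreasing in $y$. By what we have just proved, it equals $g$ in $\Sigma_{2Y}$. By induction, $u=g$ in $\R^N_+$.
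\end{proof}

\end{document}
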